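\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tch}{\operatorname{tch}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Ext}{\operatorname{Ext}}

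\title{Rational Cherednik algebras of $G(\ell,p,n)$:\\ characters and decomposition numbers by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the character theory of the rational Cherednik algebra of $G(\ell,p,n)$ to that of the groups $G(\ell/d,1,n/d)$ with $d\mid p$. We
(1) prove a twining character formula, which gives the graded characters of all simple Dunkl--Opdam modules;
(2) give a closed formula for the graded decomposition numbers of category $\cO$;
(3) describe its Grothendieck group in terms of Fock spaces and their canonical bases; and
(4) determine the decomposition matrices of the Hecke algebras of type $G(\ell,p,n)$, $n\ge 3$, over $\C$, with no separation condition on the parameters. This includes type $D_n$ at all roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

The rational Cherednik algebra $\sH_p$ of $G(\ell,p,n)$ is the fixed subalgebra of the algebra $\sH_1$ of $G(\ell,1,n)$ under a cyclic group $C$ of order $p$. A simple $\sH_1$-module with a non-trivial stabilizer in $C$ splits over $\sH_p$. Clifford theory counts the summands, but it does not say how often each one occurs in a given module. For this one needs the traces of elements of $C$. The aim of this paper is to compute these traces, and thereby to strengthen the following results.

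\begin{enumerate}
\item LePage and Webster \cite[\S4.4]{LW}, building on \cite{Gri,Webalt}, classify the simple Dunkl--Opdam modules over $\sH_p$ and show that they are graded. We find their characters. The simple $\sH_1$-modules fixed by an element of order $d$ are in bijection with the simple modules over a Cherednik algebra of $G(\ell/d,1,n/d)$, and graded traces on the former are graded dimensions of the latter, with $q$ replaced by $q^d$ (Theorem \ref{thm:main} and Corollary \ref{cor:DO}).

\item Rouquier, Shan, Varagnolo and Vasserot \cite{RSVV}, Losev \cite{Lo} and Webster \cite{WebRou} express the decomposition numbers of category $\cO$ for $\sH_1$ through Uglov's canonical bases \cite{Ug}. For $\sH_p$, LePage and Webster construct a Koszul graded lift and outline an algorithm, but leave open the problem of finding a Fock space formula \cite[\S4.5]{LW}. We solve this problem (Theorem \ref{thm:decomp} and Corollary \ref{cor:Fock}). For example, in type $D_{2m}$ the multiplicities between split modules are
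\[
[\Delta((\la,\la),\epsilon):L((\mu,\mu),\epsilon')]_q=\tfrac12\Big(D^{B_{2m}}_{(\la,\la),(\mu,\mu)}(q)+\epsilon\epsilon'\,D^{S_m}_{\la,\mu}(q^2)\Big),
\]
where $\epsilon,\epsilon'=\pm1$ and the parameter for $S_m$ is twice the parameter for $D_{2m}$.

\item Ariki \cite{Ar} determined the decomposition numbers of the Hecke algebra of $G(\ell,1,n)$ in characteristic $0$. Hu \cite{Hu}, in type $D_n$, and Hu and Mathas \cite{HM}, in type $G(\ell,p,n)$, extended this to \emph{separated} parameters. In type $D_n$ this means that the Hecke parameter $\kappa$ satisfies $\kappa^j\ne-1$ for $0<j<n$. Without this condition, the simple modules are classified and the decomposition matrix is known to be unitriangular \cite{GJ,HMR}; see also \cite{LNX} for a recent comparison of category $\cO$ of type $D_{2m}$ with a Schur algebra, under further hypotheses. We determine the decomposition matrix with no separation condition (Corollary \ref{cor:Hecke}).
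\end{enumerate}

Twining characters go back to Jantzen \cite{Ja}, and Hu and Mathas use them in the separated case. The idea that traces of a quiver automorphism produce the canonical basis of a folded quiver is due to Lusztig \cite{Lu}, and McNamara \cite{McN} develops it for KLR algebras. These last two works require that no edge join two vertices of one orbit. That condition can fail here, for instance in type $D_n$ at $\kappa=-1$, and we do not need it. Our main external input is Webster's graded description of Dunkl--Opdam modules (Theorem \ref{thm:Web}). We show that the twisted Cartan numbers of this graded category are the ordinary Cartan numbers of the folded one, and that this determines the characters.

We work over $\C$, and we exclude the value $k=0$ of the parameter attached to transpositions, at which $\sH_1$ is a wreath product of algebras of rank one. No Hecke algebra is lost in this way. As in \cite{LW}, the parameters of $\sH_p$ are those inherited from $\sH_1$. These are all the parameters unless $n=2$ and $p$ is even, in which case there is one more that we do not treat.

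\section{Background}

\subsection{Traces of a cyclic group action}\label{ss:traces}

We write $\dim_q$ and $\tr_q$ for graded dimension and graded trace. Let $\dagger$ be the conjugate-linear involution of $\C[q^{\pm1}]$ with $q^\dagger=q^{-1}$. A graded vector space is {\bf palindromic} if its graded dimension is fixed by $\dagger$.

Let $\beta$ be an automorphism of order $d$ of a graded algebra, or of a graded linear category.

\begin{definition}
A {\bf $\beta$-structure} on a graded module $M$ is a linear map $\alpha\colon M\to M$ of degree $0$ with $\alpha(bm)=\beta(b)\alpha(m)$ and $\alpha^d=1$. A simple module is {\bf stable} if it has a $\beta$-structure.
\end{definition}

All our simple modules have only scalar endomorphisms, so a $\beta$-structure on one is unique up to a root of unity. Choose one, $\alpha_S$, on each stable simple module $S$. Let $M$ be a module of finite length with a $\beta$-structure. The associated graded of its radical filtration has the form $\bigoplus_S M^S\otimes S$. If $S$ is stable, then $\alpha$ acts on the corresponding summand as $\alpha^S\otimes\alpha_S$, and we put
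\[
[M:S]^\beta=\tr_q(\alpha^S\mid M^S).
\]
The other summands are permuted without fixed points. So for any element $b$ of degree $0$,
\begin{equation}\label{eq:trace}
\tr_q(b\alpha\mid M)=\sum_{S\text{ stable}}[M:S]^\beta\,\tr_q(b\alpha_S\mid S).
\end{equation}

\subsection{Mixed pairs of matrices}

We need a form of the usual uniqueness argument for canonical bases; compare \cite[Ch.~14]{Lu} and \cite{KN}. Let $\cK$ be a totally ordered set in which each element has finitely many predecessors.

\begin{definition}
A pair $(A,\Gamma)$ of $\cK\times\cK$ matrices is {\bf mixed}, with support $I\subset\cK$, if:
\begin{enumerate}
\item $A$ is lower triangular, with $\dagger$-invariant entries in $\C[q^{\pm1}]$. We have $A_{LL}=1$ for $L\in I$, and the columns outside $I$ are zero.
\item $\Gamma_{LL'}\in\delta_{LL'}+q\C[[q]]$ for $L,L'\in I$, and the other entries of $\Gamma$ are zero.
\end{enumerate}
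\end{definition}

\begin{lemma}\label{lem:unique}
A mixed pair and its support are determined by the product $G=A\Gamma A^{\mathsf T}$.
\end{lemma}

\begin{proof}
Fix $K\in\cK$, and suppose that we know $J=\{L\in I: L<K\}$ and the square submatrices $A_J$ and $\Gamma_J$. Both are invertible. Whether or not $K\in I$, we have $G_{K,J}=(A_{K,J}\Gamma_J+\Gamma_{K,J})A_J^{\mathsf T}$. Thus we know the row
\[
A_{K,J}+\Gamma_{K,J}\Gamma_J^{-1}.
\]
The second term has entries in $q\C[[q]]$. So we know the coefficients of $q^r$ in $A_{K,J}$ for $r\le0$, and hence all its coefficients by $\dagger$-invariance. This gives $\Gamma_{K,J}$. Next, $G_{J,K}=A_J(\Gamma_JA_{K,J}^{\mathsf T}+\Gamma_{J,K})$ gives $\Gamma_{J,K}$. Finally $G_{KK}$ gives $\Gamma_{KK}$, which is non-zero exactly when $K\in I$.
\end{proof}

\section{Cherednik algebras}

\subsection{The standard presentation}

Put $\be(a)=\exp(2\pi\sqrt{-1}\,a)$ and $\zeta=\be(1/\ell)$, and let $C_\ell$ be the group of $\ell$th roots of unity. The group $G(\ell,1,n)$ is generated by $S_n$ and the diagonal reflections $t_1,\dots,t_n$. Put $\pi_{ij}=\frac1\ell\sum_{r=0}^{\ell-1}t_i^rt_j^{-r}$.

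Fix $k\in\C\setminus\{0\}$ and a function $h\colon C_\ell\to\C$. The algebra $\sH_1$ is generated by $G(\ell,1,n)$ and two families of commuting variables $x_i$ and $y_i$, permuted by $S_n$, with the relations
\begin{gather*}
t_ix_j=\zeta^{\delta_{ij}}x_jt_i,\qquad t_iy_j=\zeta^{-\delta_{ij}}y_jt_i,\qquad
[y_i,x_j]=k\sum_{r=0}^{\ell-1}\zeta^rt_i^rt_j^{-r}(i,j)\quad(i\ne j),\\
[y_i,x_i]=1-k\ell\sum_{j\ne i}\pi_{ij}(i,j)+\ell h(t_i)-\ell h(\zeta t_i).
\end{gather*}
Let $p\mid\ell$ and $C=C_p$. We assume that the parameters are {\bf $p$-cyclic}, that is, $h(\beta z)=h(z)$ for $\beta\in C$. Then $\beta\in C$ acts on $\sH_1$ by fixing $x_i$, $y_i$ and $S_n$, and sending $t_i\mapsto\beta^{-1}t_i$. The fixed subalgebra $\sH_p=\sH_1^C$ is the Cherednik algebra of $G(\ell,p,n)$ \cite[\S3.1]{LW}.

The irreducible representations $V_\la$ of $G(\ell,1,n)$ are indexed by multipartitions $\la=(\la^{(z)})_{z\in C_\ell}$ of $n$. The representation $V_\la$ has Young's orthogonal basis $v_T$, indexed by standard tableaux. If $i$ lies in a box $\square$ of the component $z$, then $t_i$ acts on $v_T$ by $z$, and $\sum_{j<i}\pi_{ij}(i,j)$ acts by the content $\operatorname{ct}(\square)$. If $i$ and $i+1$ lie in different components, then $(i,i+1)v_T=v_{(i,i+1)T}$.

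The standard module is $\Delta(\la)=\C[x_1,\dots,x_n]\otimes V_\la$, in which the $y_i$ kill $V_\la$. Its simple quotient is $L(\la)$. An element $\beta\in C$ acts on multipartitions and tableaux by moving the component $z$ to $\beta z$. The maps $\alpha_\beta v_T=v_{\beta T}$ extend to actions of $C$ on $\bigoplus_\la\Delta(\la)$ and $\bigoplus_\la L(\la)$, compatible with the action on $\sH_1$.

\subsection{The Dunkl--Opdam subalgebra}

The elements
\[
u_i=\frac1\ell x_iy_i-k\sum_{j<i}\pi_{ij}(i,j)+h(t_i)
\]
and the $t_i$ generate a commutative subalgebra $\sU$. It is the ring of regular functions on $Y=(\C\times C_\ell)^n$. We call a point $\ga=(a_i,z_i)_{i}$ of $Y$ a {\bf weight}, and write $M_\ga$ for the generalized weight space of a module $M$. The module is {\bf Dunkl--Opdam} if $M=\bigoplus_\ga M_\ga$.

Put $|\ga|=\sum_ia_i$. The element $\sum_iu_i$ commutes with $G(\ell,1,n)$; the $x_i$ raise its eigenvalues by $1/\ell$ and the $y_i$ lower them by $1/\ell$. The vector $v_T\in\Delta(\la)$ has the weight $\ga_T$ whose $i$th entry is $(h(z)-k\operatorname{ct}(\square),z)$. As $k\ne0$, this weight determines both $\la$ and $T$. We put $c_\la=|\ga_T|$.

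An element $w=(\rho,m)$ of $\widehat W=S_n\ltimes\Z^n$ acts on $Y$ by
\[
(w\ga)_{\rho(i)}=(a_i+m_i/\ell,\ \zeta^{m_i}z_i).
\]
Let $s_i\in\widehat W$ be the simple transpositions. Let $\varpi=(\rho,(0,\dots,0,1))$, where $\rho$ is the cycle $i\mapsto i+1$. In our normalization, the faithful polynomial representation of \cite[\S2]{Webalt} is the embedding of $\sH_1$ in $\operatorname{Frac}(\sU)\rtimes\widehat W$ that is the identity on $\sU$ and sends
\begin{equation}\label{eq:poly}
\begin{gathered}
(i,i+1)\mapsto s_i+\frac{k\,\pi_{i,i+1}}{u_{i+1}-u_i}(s_i-1),\\
x_1\cdot(1,2,\dots,n)\mapsto(u_1-h(t_1))\varpi,\qquad
\tfrac1\ell(1,2,\dots,n)^{-1}y_1\mapsto\varpi^{-1}.
\end{gathered}
\end{equation}

The {\bf labels} of $\ga$ are the numbers $\nu_i=\be(a_i)/z_i$. The elements $w$ with $w\ga=\ga'$ correspond to the permutations $\rho$ with $\nu'_{\rho(i)}=\nu_i$ for all $i$. We call a $\widehat W$-orbit in $Y$ a {\bf block}, and an $S_n$-orbit a {\bf layer}. A block is thus a multiset of labels.

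\subsection{The folded algebra}\label{ss:fold}

Let $\beta\in C$ have order $d$. It acts on weights by $\beta\ga=(a_i,\beta z_i)_i$, and a $\beta$-structure maps $M_\ga$ to $M_{\beta\ga}$. The labels of a $\beta$-stable block are permuted freely by $\langle\beta\rangle$. So there are no stable simple Dunkl--Opdam modules unless $d\mid n$, which we now assume.

\begin{definition}
The {\bf folded algebra} $\bar\sH$ is the Cherednik algebra of $G(\ell/d,1,n/d)$ with the parameters
\[
\bar k=dk,\qquad\bar h(z^d)=d\,h(z).
\]
\end{definition}

We use a bar for all objects attached to $\bar\sH$. A multipartition $\la$ fixed by $\beta$ gives a multipartition $\bar\la$ of $n/d$, with $\bar\la^{(z^d)}=\la^{(z)}$.

Divide $\{1,\dots,n\}$ into consecutive {\bf packets} of size $d$, and let
\[
c=(1,\dots,d)(d+1,\dots,2d)\cdots\in S_n.
\]
A weight $\ga$ is {\bf symmetric} if $a_{c(i)}=a_i$ and $z_{c(i)}=\beta z_i$ for all $i$, or equivalently if $c\beta\ga=\ga$. Its {\bf fold} $\bar\ga$ has one entry $(da_i,z_i^d)$ for each packet. The label of that entry is $\nu_i^d$, and $|\bar\ga|=|\ga|$. Every weight of $\bar\sH$ is a fold. Folding identifies the $\beta$-stable blocks and layers of $\sH_1$ with the blocks and layers of $\bar\sH$.

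\section{The representation theory of $\sH_1$}

In this section the group $C$ plays no role, so everything in it applies to $\bar\sH$ as well.

\subsection{Weighted KLR algebras}

We describe these algebras through their polynomial representations. Put $\kappa=\be(k)$. To a weight $\ga$ we attach two finite sets. The set $\Phi_\ga$ consists of the
\begin{itemize}
\item {\bf roots} $(i,j)$, with $\nu_i=\nu_j$, such that $\ell(a_i-a_j)+\frac{i-j}{n+1}>0$.
\end{itemize}
The set $\Psi_\ga$ consists of the
\begin{itemize}
\item {\bf edges} $(i,j)$, with $\nu_j=\kappa\nu_i$, such that $\ell(a_i-a_j+k)+\frac{i-j}{n+1}>0$, and the
\item {\bf framings} $(i,z)$, with $\nu_i=\be(h(z))/z$, such that $\ell(a_i-h(z))+\frac{i}{n+1}>0$.
\end{itemize}
In each inequality the first summand is an integer. For a root or an edge, this integer can vanish only if $z_i=z_j$.

Attach to $\ga$ the polynomial ring in the variables $\xi_i=u_i-a_i$. An element $w=(\rho,m)$ maps the ring of $\ga$ to that of $\ga'=w\ga$ by $\xi_i\mapsto\xi_{\rho(i)}$. It also acts on roots, edges and framings through $\rho$. A root or edge $(i,j)$ gives the linear form $\xi_i-\xi_j$, and a framing $(i,z)$ gives $\xi_i$. Let $\eu(X)$ be the product of the non-zero forms given by a set $X$. Leaving $\ga$ implicit, we put
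\[
l(w)=|\Phi_{\ga'}\setminus w\Phi_\ga|,\qquad
\deg w=|\Psi_{\ga'}\mathbin{\triangle}w\Psi_\ga|-2l(w),\qquad
E(w)=\frac{\eu(\Psi_{\ga'}\setminus w\Psi_\ga)}{\eu(\Phi_{\ga'}\setminus w\Phi_\ga)}.
\]
We call $s_1,\dots,s_{n-1},\varpi^{\pm1}$ the {\bf steps}. For a step $g$, define an operator from the ring of $\ga$ to the ring of $g\ga$ by
\[
\psi_g=\begin{cases}(\xi_{i+1}-\xi_i)^{-1}(s_i-1)&\text{if }g=s_i\text{ and }s_i\ga=\ga,\\ E(g)\,g&\text{otherwise.}\end{cases}
\]
We have $l(g)=1$ in the first case and $l(g)=0$ in the second.

\begin{definition}
The category $\cR$ has the weights as its objects. Its morphisms $\cR(\ga,\ga')$ are the operators generated by the $\xi_i$ and the $\psi_g$. It is graded by $\deg\xi_i=2$ and $\deg\psi_g=\deg g$.
\end{definition}

To organize products of steps, consider the hyperplanes $X_i\in\Z$ and $X_i-X_j\in\Z$ in $\mathbb R^n$. Each chamber contains exactly one of the points
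\[
P(w)=\Big(m_i+\frac{\rho(i)}{n+1}\Big)_i,\qquad w=(\rho,m)\in\widehat W,
\]
and crossing a wall multiplies $w$ on the left by a step. Whether a given root, edge or framing of $\ga$ lies in $w^{-1}\Phi_{w\ga}$ or $w^{-1}\Psi_{w\ga}$ depends only on the side of one hyperplane on which $P(w)$ lies.

A generic segment from the chamber of $P(1)$ to that of $P(w)$ gives an expression $w=g_r\cdots g_1$. We fix one for each $w$ and put $\psi_w=\psi_{g_r}\cdots\psi_{g_1}$. The segment crosses each hyperplane at most once. So $\psi_w$ has degree $\deg w$, and
\begin{equation}\label{eq:lead}
\psi_w=E(w)\,w+\sum_{l(w')<l(w)}f_{w'}\,w'
\end{equation}
with rational coefficients $f_{w'}$.

The following results are due to Webster; see \cite[\S3]{Webalt} and \cite[\S\S2, 4]{WebwKLR}, and also \cite[\S4]{LW}.

\begin{theorem}\label{thm:Web}\hfill
\begin{enumerate}
\item The functor $M\mapsto(M_\ga)_\ga$ is an equivalence from Dunkl--Opdam modules to $\cR$-modules on which the $\xi_i$ are locally nilpotent. An element of $\sH_1$ with image $\sum b_ww$ under \eqref{eq:poly} acts from $M_\ga$ to $M_{\ga'}$ by $\sum_{w\ga=\ga'}b_ww\in\C[[\xi]]\cdot\cR(\ga,\ga')$.
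\item The $\psi_w$ with $w\ga=\ga'$ form a basis of $\cR(\ga,\ga')$ over $\C[\xi]$, on either side.
\item Each block has finitely many simple modules $S$, and each has a grading in which all $S_\ga$ are finite dimensional and palindromic. There are decompositions
\[
\cR(\ga,\ga')=\bigoplus_{S,S'}S'_{\ga'}\otimes B_{S'S}\otimes S_\ga^*,
\]
compatible with composition. Here $B=\bigoplus B_{S'S}$ is a non-negatively graded algebra, finite dimensional in each degree, whose degree $0$ part is spanned by one idempotent in each $B_{SS}$.
\end{enumerate}
\end{theorem}

We always give simple modules this grading. As our notation differs from Webster's, we recall how the statements arise.

For (1), Dunkl--Opdam modules are the discrete modules over the category formed by the completions of the $\sU$-bimodule $\sH_1$ at pairs of weights \cite{DFO}. Completion is exact, so \eqref{eq:poly} realizes this category faithfully. It is generated by $\C[[\xi]]$ and the components of the operators \eqref{eq:poly}. Those of $(i,i+1)$ are as follows, where $\delta=u_{i+1}-u_i$:
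\begin{itemize}
\item if $z_i\ne z_{i+1}$, the only component is $s_i=\psi_{s_i}$, which has degree $0$;
\item if $z_i=z_{i+1}$ and $a_i\ne a_{i+1}$, they are $-k/\delta$ and $\frac{\delta+k}{\delta}s_i$, and the latter is a unit times $\psi_{s_i}$;
\item if $s_i\ga=\ga$, the only component is $1+(\delta+k)\psi_{s_i}$, and $\delta+k$ is a unit.
\end{itemize}
The other two operators in \eqref{eq:poly} give units times $\psi_{\varpi^{\pm1}}$.

For (2) and (3), let $V$ have a basis indexed by $1,\dots,n$, graded by the labels. Put
\[
G=\prod_\nu GL(V_\nu),\qquad N=\bigoplus_\nu\operatorname{Hom}(V_{\kappa\nu},V_\nu)\oplus\bigoplus_{z\in C_\ell}V_{\be(h(z))/z}.
\]
Then $\Phi_\ga$ defines a Borel subgroup $B_\ga\subset G$, and $\Psi_\ga$ defines a $B_\ga$-stable subspace $N_\ga\subset N$. The equivariant convolution algebra of the proper maps $G\times_{B_\ga}N_\ga\to N$ acts faithfully on the rings $\C[\xi]$, as in \cite{VV}. The closures of the strata of the fiber products give a basis over $\C[\xi]$, which has the form \eqref{eq:lead} up to sign and contains the $\pm\psi_g$. So this algebra is $\cR$, and (2) follows. It is also the Ext algebra of the direct images of the constant sheaves \cite[Ch.~8]{CG}. The decomposition theorem gives (3), with $B$ the Ext algebra of the simple perverse summands.

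\subsection{Factoring basis elements}

Let $F_r\cR$ be the $\C[\xi]$-span of the $\psi_w$ with $l(w)\le r$. By \eqref{eq:lead}, it consists of the morphisms that involve only elements $w$ with $l(w)\le r$.

We say that $g\in\widehat W$ lies {\bf below} $w$ if each of the integers $\lfloor X_i\rfloor$ and $\lfloor X_i-X_j\rfloor$ at $P(g)$ lies weakly between its values at $P(1)$ and $P(w)$. Then no hyperplane is crossed twice in passing from $1$ to $g$ to $w$. Comparing leading terms gives
\begin{equation}\label{eq:factor}
l(w)=l(wg^{-1})+l(g),\qquad\psi_w-\psi_{wg^{-1}}\psi_g\in F_{l(w)-1}\cR.
\end{equation}
We call $w=(\rho,m)$ {\bf increasing} if all $m_i\ge0$ and $P(w)_1<\dots<P(w)_n$.

\begin{lemma}\label{lem:below}
Let $w=(\rho,m)$.
\begin{enumerate}
\item If all $m_i\ge0$, then $w=w'g$ with $w'$ increasing and $g\in S_n$ below $w$.
\item Suppose that $\max_im_i>0$, and let $\eta$ be the indicator vector of the set where the maximum is attained. Then there are elements below $w$ with translation parts $\eta$ and $m-\eta$. The same holds if $\min_im_i<0$ and $-\eta$ is the indicator vector of the set where the minimum is attained.
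\end{enumerate}
\end{lemma}

\begin{proof}
In (1), take the permutation $g$ for which the coordinates of $P(g)$ are in the same order as those of $P(w)$. If $P(w)_i>P(w)_j$, then $\lfloor X_i-X_j\rfloor$ is $-1$ or $0$ at $P(1)$, is $0$ at $P(g)$, and is at least $0$ at $P(w)$.

In (2), let $Z$ be the set where the maximum is attained. For the translation $\eta$, use the permutation that puts $Z$ before its complement and keeps the natural order within each. For $m-\eta$, put $Z$ after its complement and keep the order given by $\rho$ within each. Only the pairs with $i\in Z$ and $j\notin Z$ need to be checked. For them, $\lfloor X_i-X_j\rfloor$ equals $0$ and $m_i-m_j-1\ge0$ at the two new points. It is at most $0$ at $P(1)$, and at least $m_i-m_j-1$ at $P(w)$. For the minimum, exchange ``before'' and ``after.''
\end{proof}

\subsection{Lowest layers}\label{ss:layers}

For a layer $\theta$, let $R_\theta$ be the algebra generated by the $\xi_i$ and $\psi_{s_i}$ on the weights in $\theta$. This is a KLR algebra in its faithful polynomial representation. Its quiver has the vertices $\C\times C_\ell$ and the arrows $(a,z)\to(a+k,z)$, so it is a union of quivers of type $A_\infty$.

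The {\bf character} of a graded module is the function $\ch M\colon\ga\mapsto\dim_qM_\ga$. Each simple graded $R_\theta$-module can be shifted so that its weight spaces are palindromic, and the resulting characters are linearly independent over $\C((q))$ \cite[\S3.2]{KL}.

The quiver is a disjoint union over $z\in C_\ell$. So a simple $R_\theta$-module $K$ is given by a tuple $(K_z)_{z\in C_\ell}$ of simple modules for the quiver with vertices $\C$ and arrows $a\to a+k$. We have
\begin{equation}\label{eq:tensor}
K_\ga=\bigotimes_{z\in C_\ell}(K_z)_{\ga|z},
\end{equation}
where $\ga|z$ is the subsequence of those $a_i$ with $z_i=z$. A step that exchanges two entries with different $z$ acts as the identity on \eqref{eq:tensor}.

Fix a block. Choose a real number $a_0$ outside the $\mathbb Q$-span of $1$ and the real parts of the $a_i$, and put
\[
f(\ga)=\sum_i|a_i-a_0|^2.
\]
This function is constant on layers, and only finitely many weights in the block lie below any given bound. The next result is a variant of the argument behind the classification in \cite[\S3]{Webalt}. The inequality in its proof is a standard one in discrete convex analysis \cite{Mu}.

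\begin{proposition}\label{prop:layer}
Let $S$ be a simple module in the block. Among the layers on which $S$ is non-zero, exactly one layer $\theta$ minimizes $f$. The $R_\theta$-module $K(S)=\bigoplus_{\ga\in\theta}S_\ga$ is simple, and it determines $S$. In particular, the characters of the simple modules are linearly independent.
\end{proposition}

\begin{proof}
Suppose that $f(w\ga)=f(\ga)$, where $w=(\rho,m)$ and $m\ne0$. Lemma \ref{lem:below}(2) gives elements $g$ and $g'$ below $w$, with translation parts $\eta$ and $m-\eta$. Each summand of $f$ is a convex function, so
\[
f(g\ga)+f(g'\ga)\le f(\ga)+f(w\ga)=2f(\ga).
\]
By the choice of $a_0$, we have $f(g\ga)\ne f(\ga)$. So one of $f(g\ga)$ and $f(g'\ga)$ is less than $f(\ga)$.

Let $f_0$ be the least value of $f$ on the weights of $S$, and let $e$ be the sum of the identity morphisms of the weights with $f=f_0$. By \eqref{eq:factor} and induction on $l(w)$, the algebra $e\cR e$ is spanned by the algebras $R_\theta$ with $f(\theta)=f_0$ and by morphisms that factor through weights with $f<f_0$. The latter act by zero on $eS$. The $e\cR e$-module $eS$ is simple and determines $S$. So it is a simple module over one of the $R_\theta$, and as such it still determines $S$.

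The last claim follows by triangularity from the linear independence of the characters of simple $R_\theta$-modules.
\end{proof}

\subsection{Standard modules}

The subspace $V_\la\subset\Delta(\la)$ is a simple $R_\theta$-module for a single layer $\theta$. Its weight spaces are lines, so we may place it in degree $0$, and the $\xi_i$ act on it by zero. The following basis is a version of the tableau bases of \cite{Gri,WebRou}. We include a proof because we need the filtration.

\begin{proposition}\label{prop:standard}
The grading on $V_\la$ extends to $\Delta(\la)$. The vectors $\psi_wv_T$, with $w$ increasing and $T$ standard, form a homogeneous basis. Those with $l(w)\le r$ form a basis of $F_r\Delta(\la)=(F_r\cR)V_\la$.
\end{proposition}

\begin{proof}
Let $\Delta'$ be the quotient of $\cR\otimes_{R_\theta}V_\la$ by the submodule generated by the weight spaces with $|\ga|-c_\la<0$. It is graded, and it maps onto $\Delta(\la)$. The space $F_r\Delta'=(F_r\cR)V_\la$ is spanned by the vectors $\psi_wv_T$ with $l(w)\le r$.

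Suppose that some $m_i<0$. Lemma \ref{lem:below}(2) gives an element $g$ below $w$ with $|g\ga_T|-c_\la<0$. Then $\psi_gv_T=0$, so $\psi_wv_T\in F_{r-1}\Delta'$ by \eqref{eq:factor}.

Otherwise write $w=w'g$ as in Lemma \ref{lem:below}(1). Then $\psi_wv_T\equiv\psi_{w'}\psi_gv_T$ modulo $F_{r-1}\Delta'$, and $\psi_gv_T$ is zero or a multiple of some $v_{T'}$. By induction, the stated vectors span each $F_r\Delta'$.

An increasing element is determined by the vector $m\circ\rho^{-1}\in\Z_{\ge0}^n$, which is arbitrary. So the number of stated vectors with $\sum m_i=j$ is $\dim\C[x]_j\cdot\dim V_\la$. This is the dimension of the part of $\Delta(\la)$ with $|\ga|=c_\la+j/\ell$. Hence $\Delta'\cong\Delta(\la)$, and the vectors form a basis.
\end{proof}

We write $D_{\la\mu}(q)$ for the graded multiplicity of $L(\mu)$ in $\Delta(\la)$.

\begin{remark}\label{rem:algorithm}
For $k\notin\Z$, the $D_{\la\mu}(q)$ are coefficients of Uglov's canonical basis in a Fock space of level $\ell$, or in a tensor product of Fock spaces \cite[Theorem B]{WebRou}. For every $k\ne0$ they can be computed as in \cite{KN}. By Theorem \ref{thm:Web}(3), we have $D_{\la\mu}\in q\Z[q]$ for $\mu\ne\la$. For a standard tableau $T$ of shape $\mu\ne\la$,
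\[
\dim_q\Delta(\la)_{\ga_T}=D_{\la\mu}+\dim_qL(\la)_{\ga_T}+\sum_{\mu'}D_{\la\mu'}\dim_qL(\mu')_{\ga_T},
\]
where $c_{\mu'}$ lies strictly between $c_\la$ and $c_\mu$. Proposition \ref{prop:standard} gives the left side, and the last sum is known by induction on $c_\mu-c_\la$. The other two terms are then determined, because the second is $\dagger$-invariant.
\end{remark}

\section{The representation theory of $\sH_p$}

\subsection{Twining characters}

Let $\beta\in C$ have order $d$, where $d\mid n$. The embedding \eqref{eq:poly} is $C$-equivariant. So $\beta$ acts on $\cR$ by sending a morphism $\ga\to\ga'$ to the morphism $\beta\ga\to\beta\ga'$ given by the same formula. This is the action of \cite[\S4.3]{LW}.

Let $\ga$ be symmetric. The element $c\in\sH_1$ is a product of transpositions, each of which exchanges two entries of the weight with different $z$. So it acts from $\beta\ga$ to $\ga$ as the permutation $c$ of the variables. This is an isomorphism of degree $0$ in $\cR$, and it identifies the sets $\Phi$ and $\Psi$ of the two weights.

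\begin{definition}
The {\bf twining character} of a graded module $M$ with a $\beta$-structure $\alpha$ is the function on symmetric weights
\[
\tch M(\ga)=\tr_q(c\alpha\mid M_\ga).
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is a bijection $S\mapsto\bar S$ from the stable simple Dunkl--Opdam modules over $\sH_1$ to all simple Dunkl--Opdam modules over $\bar\sH$, and a unique $\beta$-structure on each such $S$, for which
\[
\tch S(\ga)=\dim_{q^d}\bar S_{\bar\ga}\qquad\text{for every symmetric weight }\ga.
\]
\end{theorem}

The proof needs three lemmas. The first folds the combinatorics of Section 4.

\begin{lemma}\label{lem:fold}
Let $\ga$ and $\ga'$ be symmetric.
\begin{enumerate}
\item The elements $w$ with $w\ga=\ga'$ that commute with $c$ are in bijection with the elements $\bar w$ with $\bar w\bar\ga=\bar\ga'$. We have $\deg w=d\deg\bar w$.
\item The operator $b\mapsto c\,\beta(b)\,c^{-1}$ on $\cR(\ga,\ga')$ has graded trace $\dim_{q^d}\bar\cR(\bar\ga,\bar\ga')$.
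\end{enumerate}
\end{lemma}

\begin{proof}
The labels in a packet are the $d$ distinct $d$th roots of its folded label, and $\nu_{c(i)}=\beta^{-1}\nu_i$. So each bijection of packets that preserves folded labels lifts uniquely to a bijection that preserves labels and commutes with $c$. This gives the bijection in (1).

The maps $(i,j)\mapsto(ci,cj)$ and $(i,z)\mapsto(ci,\beta z)$ generate a free action of $\Z/d$ on the pairs that satisfy the label conditions for a root, an edge or a framing of $\ga$. The orbits are the pairs that satisfy these conditions for $\bar\ga$. For example, let $I$ and $J$ be packets, possibly equal, with $\bar\nu_J=\kappa^d\bar\nu_I$. Then each $i\in I$ has exactly one partner $j\in J$ with $\nu_j=\kappa\nu_i$.

Folding does not change the integers that define $\Phi$ and $\Psi$. For an edge, this reads
\[
\ell(a_i-a_j+k)=\frac\ell d(\bar a_I-\bar a_J+\bar k).
\]
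If this integer is zero, then $I\ne J$ because $k\ne0$. So $i-j$ has the sign of $I-J$. Roots with $I\ne J$ behave in the same way. A root with $I=J$ has $i=j$, and lies in neither $\Phi_\ga$ nor $\Phi_{\bar\ga}$. A framing is included exactly when its integer is non-negative. Thus $\Phi_\ga$ and $\Psi_\ga$ are the full preimages of $\Phi_{\bar\ga}$ and $\Psi_{\bar\ga}$ under $d$-to-one maps. Hence $\deg w=d\deg\bar w$.

The operator in (2) conjugates formulas by the permutation $c$ of the variables. It preserves the filtration $F$, and $c(E(w))=E(cwc^{-1})$. So on the associated graded it sends $\varphi\psi_w$ to $c(\varphi)\psi_{cwc^{-1}}$, for $\varphi\in\C[\xi]$, with no sign. The graded trace of $c$ on $\C[\xi]$ is $(1-q^{2d})^{-n/d}$. The trace we want is therefore
\[
(1-q^{2d})^{-n/d}\sum_{cw=wc}q^{\deg w}=(1-q^{2d})^{-n/d}\sum_{\bar w}q^{d\deg\bar w}=\dim_{q^d}\bar\cR(\bar\ga,\bar\ga').\qedhere
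\]
\end{proof}

Next we treat a single stable layer $\theta$. A simple $R_\theta$-module $K$ is stable exactly when $K_{\beta z}\cong K_z$ for all $z$. We take these modules to be equal, and give $K$ the $\beta$-structure that moves the factor $z$ of \eqref{eq:tensor} to the position $\beta z$. Let $\bar K$ be the simple $\bar R_{\bar\theta}$-module with $\bar K_{z^d}=K_z$, where the vertices of the quiver are multiplied by $d$.

\begin{lemma}\label{lem:KLR}
The map $K\mapsto\bar K$ is a bijection from the stable simple $R_\theta$-modules to the simple $\bar R_{\bar\theta}$-modules, and $\tch K(\ga)=\dim_{q^d}\bar K_{\bar\ga}$.
\end{lemma}

\begin{proof}
The bijection is clear from \eqref{eq:tensor}. If $\ga$ is symmetric, then $\ga|z=\ga|\beta z$, and $c\alpha$ permutes the factors of \eqref{eq:tensor} in cycles of length $d$. A cyclic permutation of the factors of $U^{\otimes d}$ has graded trace $\dim_{q^d}U$.
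\end{proof}

Fix a stable block. Use $a_0$ to define $f$ on it, and $da_0$ on the folded block. The two functions then agree up to the factor $d$. A stable simple module $S$ has a stable lowest layer $K(S)$, by Proposition \ref{prop:layer}. We {\bf normalize} its $\beta$-structure so that it restricts to the one just chosen on $K(S)$.

\begin{lemma}\label{lem:dual}
With this normalization, $(\tch S)^\dagger=\tch S$.
\end{lemma}

\begin{proof}
Put $E_\ga=\eu(\Psi_\ga)/\eu(\Phi_\ga)$. For a term $\varphi w$ from $\ga$ to $\ga'$, define
\[
(\varphi w)^*=E_\ga\,w^{-1}\varphi\,E_{\ga'}^{-1}.
\]
This reverses products, fixes the $\xi_i$, and sends $E(w)w$ to $E(w^{-1})w^{-1}$. If $s_i\ga=\ga$, then $(\xi_{i+1}-\xi_i)E_\ga$ is $s_i$-invariant, so $\psi_{s_i}^*=\psi_{s_i}$. Thus $*$ is an anti-involution of the graded category $\cR$. It commutes with $\beta$, and $c^*=c^{-1}$.

The dual spaces $S_\ga^*$ therefore form a simple module $S^\circledast$, with a $\beta$-structure given by the inverse transpose of $\alpha$. On it, $c\alpha$ acts by the inverse transpose of $c\alpha$. This operator has finite order, so $\tch S^\circledast=(\tch S)^\dagger$.

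The modules $S$ and $S^\circledast$ have the same character, so they are isomorphic by Proposition \ref{prop:layer}. Their $\beta$-structures differ by a scalar $\omega$, and so $(\tch S)^\dagger=\omega\tch S$. On the lowest layer, $\tch S$ is non-zero and $\dagger$-invariant by Lemma \ref{lem:KLR}. Hence $\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in one stable block. Let $\cK$ be the set of stable simple modules over the algebras $R_\theta$ of its stable layers. By Lemma \ref{lem:KLR}, this is also the set of simple modules over the algebras $\bar R_{\bar\theta}$ of the folded block. Choose a total order on $\cK$ that refines the order by $f$.

Identify each stable simple module $S$ with $K(S)\in\cK$, and let $I\subset\cK$ be the set of these. Applying \eqref{eq:trace} to each layer of $S$ gives
\begin{equation}\label{eq:A}
\tch S(\ga)=\sum_{K\in\cK}A_{KS}\dim_{q^d}\bar K_{\bar\ga}
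\end{equation}
for some $A_{KS}\in\C[q^{\pm1}]$. These coefficients are $\dagger$-invariant, by Lemma \ref{lem:dual} and the linear independence of the $\ch\bar K$. By Proposition \ref{prop:layer} and our normalization, $A_{K(S),S}=1$, and every other non-zero $A_{KS}$ has $f(K)>f(K(S))$.

Now regard $\cR$ as a bimodule over itself, with the structure given by $\beta$. Let $\mathfrak J$ be the common annihilator of the simple modules. It is $\beta$-stable, and in Theorem \ref{thm:Web}(3) it corresponds to the part of $B$ of positive degree. Its powers give a filtration that is finite in each degree of each $\cR(\ga,\ga')$. The subquotients are sums of bimodules $S'\otimes S^*$, and the total multiplicity space of $S'\otimes S^*$ has the graded dimension of $B_{S'S}$. So the twisted multiplicities
\[
\Gamma_{S'S}=[\cR:S'\otimes S^*]^\beta\qquad(S,S'\in I)
\]
are defined as in \S\ref{ss:traces}, and lie in $\C[[q]]$. Their constant terms come from $\cR/\mathfrak J=\bigoplus_SS\otimes S^*$, where $\beta$ acts on a stable summand by conjugation by $\alpha_S$. Hence $\Gamma_{S'S}\in\delta_{S'S}+q\C[[q]]$. After extension by zero, $(A,\Gamma)$ is a mixed pair with support $I$.

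The trace on the factor $S_\ga^*$ is $\tch S(\ga)^\dagger=\tch S(\ga)$. So \eqref{eq:trace} and Lemma \ref{lem:fold}(2) give
\begin{equation}\label{eq:cartan}
\sum_{S,S'\in I}\tch S'(\ga')\,\Gamma_{S'S}\,\tch S(\ga)=\dim_{q^d}\bar\cR(\bar\ga,\bar\ga').
\end{equation}

Make the same construction for $\bar\sH$ and its identity automorphism, and then replace $q$ by $q^d$. We obtain a mixed pair $(\bar A,\bar\Gamma)$, whose support $\bar I\subset\cK$ is the set of simple modules in the folded block. It satisfies \eqref{eq:A} with $\dim_{q^d}\bar S_{\bar\ga}$ in place of $\tch S(\ga)$. It also satisfies the analogue of \eqref{eq:cartan}, with the same right side. Since the $\ch\bar K$ are linearly independent, it follows that
\[
A\Gamma A^{\mathsf T}=\bar A\bar\Gamma\bar A^{\mathsf T}.
\]
Lemma \ref{lem:unique} gives $I=\bar I$ and $A=\bar A$. These are the required bijection and the required equality of characters. The $\beta$-structure is unique because $\tch S\ne0$.
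\end{proof}

\subsection{Simple Dunkl--Opdam modules for $\sH_p$}

Let $S$ be a simple Dunkl--Opdam module over $\sH_1$, with stabilizer $C_S\subset C$. The normalized structures $\alpha_\beta$, for $\beta\in C_S$, form an action of $C_S$, because they do so on $K(S)$. By Clifford theory \cite[\S\S2.1, 4.4]{LW}, the eigenspaces $S_\chi$ for the characters $\chi$ of $C_S$ are simple $\sH_p$-modules. Each simple Dunkl--Opdam $\sH_p$-module arises from a unique orbit $CS$ and a unique $\chi$.

The generalized weight spaces of $\sU^C\subset\sH_p$ are the sums $S_{[\ga]}=\bigoplus_{\beta'\in C}S_{\beta'\ga}$. If $\ga$ is symmetric for $\beta$, then the element $c\in S_n\subset\sH_p$ preserves $S_{[\ga]}$.

\begin{corollary}\label{cor:DO}
Let $\ga$ be symmetric for an element $\beta\in C$ of order $d$. Then
\[
\tr_q\big(c\mid(S_\chi)_{[\ga]}\big)=
\begin{cases}\displaystyle\frac{\chi(\beta)^{-1}}{|C_S|}\sum_{\beta'\in C}\dim_{q^d}\bar S_{\overline{\beta'\ga}}&\text{if }\beta\in C_S,\\[2mm]0&\text{otherwise.}\end{cases}
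\]
These traces, for all $\beta$ and $\ga$, determine the graded composition multiplicities of any graded Dunkl--Opdam $\sH_p$-module of finite length.
\end{corollary}

\begin{proof}
The projection to $S_\chi$ is $|C_S|^{-1}\sum_{\beta''\in C_S}\chi(\beta'')^{-1}\alpha_{\beta''}$. The operator $c\alpha_{\beta''}$ fixes no weight in $C\ga$ unless $\beta''=\beta$. So the formula follows from Theorem \ref{thm:main}.

For fixed $\beta$, the sum in the formula is a positive multiple of the sum of the twining characters over the orbit $CS$. These sums are linearly independent for distinct orbits. The characters $\chi$ are then separated by letting $\beta$ vary in $C_S$.
\end{proof}

\subsection{Category $\cO$}

We return to a fixed $\beta$ of order $d$. If $\beta\la=\la$, we give $\Delta(\la)$ and $L(\la)$ the structures induced by $v_T\mapsto v_{\beta T}$. These preserve the grading, by the construction in Proposition \ref{prop:standard}. Let $D^{(d)}$ be the graded decomposition matrix of the folded algebra. It depends only on $d$, and $D^{(1)}=D$.

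\begin{theorem}\label{thm:twisted}
Let $\la$ and $\mu$ be fixed by $\beta$. Then
\[
\tch\Delta(\la)(\ga)=\dim_{q^d}\bar\Delta(\bar\la)_{\bar\ga},\qquad
\tch L(\mu)(\ga)=\dim_{q^d}\bar L(\bar\mu)_{\bar\ga},
\]
and $[\Delta(\la):L(\mu)]^\beta=D^{(d)}_{\bar\la\bar\mu}(q^d)$.
\end{theorem}

\begin{proof}
The operator $c\alpha$ preserves the filtration $F$ of $\Delta(\la)_\ga$. Take a basis vector $\psi_wv_T$ of weight $\ga$, with $w=(\rho,m)$ increasing. Write $cw=w'g$ as in Lemma \ref{lem:below}(1).

The permutation $g$ reverses a pair $i,j$ only if $m_i=m_j$ and $\rho(i),\rho(j)$ lie in one packet. The $z$-coordinates in a packet of $\ga$ are distinct, so $i$ and $j$ then lie in different components of $T$. Hence $\psi_gv_{\beta T}=v_{g\beta T}$. The morphisms $c\psi_w$ and $\psi_{w'}\psi_g$ have the same leading term. So, modulo lower terms of the filtration,
\[
c\alpha(\psi_wv_T)=c\psi_wv_{\beta T}\equiv\psi_{w'}v_{g\beta T}.
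\]
Thus $c\alpha$ permutes the basis of the associated graded, and its trace counts the fixed vectors.

Suppose that $w'=w$. Then $w^{-1}cw=g\in S_n$, so $m\circ\rho^{-1}$ is constant on packets. As $w$ is increasing, $\rho^{-1}$ maps each packet onto an interval, preserving the order. These intervals partition $\{1,\dots,n\}$, so they are the packets. Hence $g=c$, and $w$ arises from an increasing element $\bar w$ by replacing each index with a packet.

The remaining condition is $c\beta T=T$. It says that each packet fills one $\langle\beta\rangle$-orbit of boxes, in cyclic order. Such a $T$ gives a standard tableau $\bar T$ of shape $\bar\la$, and the fold of $\ga_T$ is $\bar\ga_{\bar T}$. Conversely, a pair $(\bar w,\bar T)$ with $\bar w$ increasing and $\bar w\bar\ga_{\bar T}=\bar\ga$ comes from exactly one fixed pair $(w,T)$, since the equation $w\ga_T=\ga$ prescribes the first box of each orbit. We have $\deg w=d\deg\bar w$ by Lemma \ref{lem:fold}(1). Proposition \ref{prop:standard} for $\bar\sH$ now gives the first formula.

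By Theorem \ref{thm:main}, $\tch L(\mu)(\ga)=\omega\dim_{q^d}\bar S_{\bar\ga}$ for a simple module $\bar S$ and a root of unity $\omega$. The modules $L(\mu)$ and $\Delta(\mu)$ agree on the weights with $|\ga|-c_\mu\le0$. So the first formula shows that $\omega=1$, that $\bar S$ vanishes for $|\bar\ga|-c_{\bar\mu}<0$, and that its part with $|\bar\ga|=c_{\bar\mu}$ has the character of $V_{\bar\mu}$. This part is then isomorphic to $V_{\bar\mu}$, by the linear independence of KLR characters, and it is killed by the $y_i$. Hence $\bar S\cong\bar L(\bar\mu)$.

The last formula follows from the first two, \eqref{eq:trace}, and the linear independence of the $\ch\bar L(\bar\mu)$.
\end{proof}

Let $C_\la$ be the stabilizer of $\la$ in $C$. For a character $\chi$ of $C_\la$, let $\Delta(\la,\chi)$ and $L(\la,\chi)$ be the $\chi$-eigenspaces in $\Delta(\la)$ and $L(\la)$. They depend only on $\chi$ and the orbit $C\la$. They are the standard and simple modules of the category $\cO$ of $\sH_p$ \cite[Theorem 9.1]{Gri}, graded as in \cite[\S4.5]{LW}.

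\begin{theorem}\label{thm:decomp}
The graded decomposition numbers of category $\cO$ for $\sH_p$ are
\[
[\Delta(\la,\chi):L(\mu,\chi')]_q=\frac1{|C_\mu|}\sum_{\beta\in C_\la\cap C_\mu}\frac{\chi'(\beta)}{\chi(\beta)}\sum_{\la'\in C\la}D^{(d)}_{\bar\la'\bar\mu}(q^d).
\]
In each term, $d$ is the order of $\beta$ and the bars denote folding by $\beta$.
\end{theorem}

\begin{proof}
The group $C$ acts on $M=\bigoplus_{\la'\in C\la}\Delta(\la')$. Extend $\chi$ to a character of $C$. Then $\Delta(\la,\chi)$ is isomorphic to the $\chi$-eigenspace of $M$, and taking this eigenspace is exact.

Write the associated graded of the radical filtration of $M$ as $\bigoplus_\mu M^\mu\otimes L(\mu)$. The orbit of $\mu$ contributes the $\chi$-eigenspace of $C_\mu$ on $M^\mu\otimes L(\mu)$. This eigenspace is $\bigoplus_{\chi'}(M^\mu)_{\chi/\chi'}\otimes L(\mu,\chi')$. So the multiplicity we want is
\[
\dim_q(M^\mu)_{\chi/\chi'}=\frac1{|C_\mu|}\sum_{\beta\in C_\mu}\frac{\chi'(\beta)}{\chi(\beta)}\,[M:L(\mu)]^\beta.
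\]
If $\beta\notin C_\la$, then $\beta$ fixes no summand of $M$, and the trace is zero. Otherwise it fixes every summand, and Theorem \ref{thm:twisted} applies.
\end{proof}

For $\ell=p=2$, the folded group is $S_{n/2}$ with the parameter $2k$. This gives the formula in the introduction.

We can now describe the Grothendieck group. For $\beta\in C$ of order $d$, let $\cF_\beta$ be the free $\C[q^{\pm1}]$-module on the vectors $|\bar\la\rangle_\beta$, where $\beta\la=\la$. It is zero unless $d\mid n$. Define a second basis by
\[
|\bar\la\rangle_\beta=\sum_{\bar\mu}D^{(d)}_{\bar\la\bar\mu}(q^d)\,b_{\bar\mu,\beta}.
\]
For $dk\notin\Z$, Remark \ref{rem:algorithm} identifies $\cF_\beta$ with the part of degree $n/d$ of a Fock space of level $\ell/d$ and quantum parameter $q^d$, and the $b_{\bar\mu,\beta}$ with its dual canonical basis. For $dk\in\Z$, this basis is given by the recursion in that remark. The group $C$ acts on the folded algebra through $C/\langle\beta\rangle$, so it permutes both bases.

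\begin{corollary}\label{cor:Fock}
The complexified graded Grothendieck group of category $\cO$ for $\sH_p$ is isomorphic to $\bigoplus_{\beta\in C}\cF_\beta^{\,C}$, in such a way that
\[
[\Delta(\la,\chi)]\mapsto\sum_{\beta\in C_\la}\chi(\beta)^{-1}\sum_{\la'\in C\la}|\bar\la'\rangle_\beta,\qquad
[L(\mu,\chi')]\mapsto\sum_{\beta\in C_\mu}\chi'(\beta)^{-1}\sum_{\mu'\in C\mu}b_{\bar\mu',\beta}.
\]
\end{corollary}

\begin{proof}
The second formula defines an isomorphism, by Fourier inversion on each $C_\mu$. The first follows from Theorem \ref{thm:decomp}, on summing over $\chi'$ and using the $C$-invariance of $D^{(d)}$.
\end{proof}

\begin{remark}\label{rem:congruence}
Theorem \ref{thm:twisted} also says something about $\sH_1$ alone. Let $d$ be prime, and let $\beta$ fix $\la$ and $\mu$. All non-trivial elements of $\langle\beta\rangle$ have the same trace on the multiplicity space of $L(\mu)$ in $\Delta(\la)$. So all non-trivial characters occur in it equally often, and
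\[
D_{\la\mu}(q)-D^{(d)}_{\bar\la\bar\mu}(q^d)\in d\,\Z_{\ge0}[q].
\]
See \cite{MSZ} for comparisons modulo a prime in the setting of folded KLR algebras.
\end{remark}

\begin{example}
Take type $D_4$, with $h=0$ and $k=1/4$. Then $\kappa^2=-1$, so the parameters are not separated. Let $\la=((2),(2))$ and $\mu=((1,1),(1,1))$. The folded algebra is that of $S_2$ at $\bar k=1/2$, and $D^{(2)}_{(2),(1,1)}=q$.

The four boxes of $\mu$ have distinct labels. So for a standard tableau $T$ of shape $\mu$, Proposition \ref{prop:standard} gives $\dim\Delta(\la)_{\ga_T}\le1$. Remark \ref{rem:congruence} then forces $D_{\la\mu}=q^2$. Thus $[\Delta(\la,\epsilon):L(\mu,\epsilon')]_q$ is $q^2$ if $\epsilon=\epsilon'$, and $0$ otherwise.
\end{example}

\subsection{The Knizhnik--Zamolodchikov functor}

Let $\mathcal H_p$ be the Hecke algebra of $G(\ell,p,n)$ attached to $(k,h)$ in \cite{GGOR}. Its parameters are exponentials of those of $\sH_p$, and they do not change if we add an integer to $k$. So for $n\ge3$, every choice of non-zero complex Hecke parameters arises with $k\ne0$, up to rescaling the generators.

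By \cite[\S\S5--6]{GGOR}, the functor $\mathsf{KZ}$ identifies the finite dimensional $\mathcal H_p$-modules with the quotient of category $\cO$ by the modules that are torsion over $\C[x]$. The classes of the modules $\mathsf{KZ}\,\Delta(\la,\chi)$ are the specializations of the simple modules of the generic Hecke algebra.

\begin{corollary}\label{cor:Hecke}
The simple $\mathcal H_p$-modules are the modules $\mathsf{KZ}\,L(\mu,\chi')$ for which
\[
\sum_\la(D^{-1})_{\mu\la}(1)\,\dim V_\la\ne0.
\]
The decomposition matrix of $\mathcal H_p$ consists of the corresponding columns of the matrix in Theorem \ref{thm:decomp}, evaluated at $q=1$.
\end{corollary}

\begin{proof}
The displayed sum is the generic rank of $L(\mu)$ over $\C[x]$. The element $t_1$ permutes the summands $L(\mu,\chi')$ of $L(\mu)$ transitively, and it normalizes $\C[x]$. So these summands all have the same generic rank, and each is killed by $\mathsf{KZ}$ exactly when the sum is zero. Since $\mathsf{KZ}$ is an exact quotient functor, it sends the other simple modules to distinct simple modules and preserves their multiplicities.
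\end{proof}

\end{document}
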